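\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ntn}[thm]{Notation}

\newcommand{\af}{\alpha}
\newcommand{\dt}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\ld}{\lambda}
\newcommand{\ph}{\varphi}
\newcommand{\ps}{\psi}
\newcommand{\te}{\theta}
\newcommand{\io}{\iota}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\N}{{\mathbb{N}}}
\newcommand{\cC}{{\mathcal{C}}}
\newcommand{\dist}{{\mathrm{dist}}}
\newcommand{\Aut}{{\mathrm{Aut}}}
\newcommand{\card}{{\mathrm{card}}}
\newcommand{\dirlim}{\varinjlim}

\title[Rokhlin crossed products as direct limits]{Rokhlin crossed
  products as direct limits: a short proof by changing the
  connecting maps}
\author{Claude}
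\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 46L55; Secondary 46L05, 46L35.}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Osaka and Phillips that
direct limits of building blocks from a flexible class are preserved by
crossed products by Rokhlin actions of finite groups.
If $A = \dirlim A_k$ and the group has order~$n,$
we obtain the crossed product from the system $(M_n (A_k))_k$
by passing to a subsequence and changing the connecting maps.
Only semiprojectivity is used.
No hypothesis on the quotients of the building blocks is needed,
and neither is any theorem converting local approximation into
a direct limit decomposition.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}\label{Sec:Intro}

This paper gives a short proof of the following result.
Suppose that $\cC$ is a flexible class of separable unital C*-algebras,
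that $A$ is a unital direct limit of building blocks made from~$\cC,$
and that $\af \colon G \to \Aut (A)$ is a Rokhlin action of a
finite group.
(The terminology is recalled in Section~\ref{Sec:CP}.)
Then $C^* (G, A, \af)$ is a direct limit of the same kind.
This is Theorem~3.5 of~\cite{OP},
the main direct limit theorem of Osaka and Phillips.
It covers AI~algebras, AT~algebras, AD~algebras,
and limits of one dimensional noncommutative CW~complexes.

The idea is to keep the building blocks we are given.
A retract of an algebra $D$ is the direct limit obtained by
applying the retraction over and over.
With $n = \card (G),$ the crossed product $B$
is a subalgebra of $D = M_n (A),$
and the Rokhlin property provides an approximate retraction of $D$
onto~$B.$
Semiprojectivity lets us realize this retraction by homomorphisms
from one building block of $D$ to a later one.
When these are used as the connecting maps,
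the limit shrinks from $D$ to~$B.$

The proofs in \cite{OP}, \cite{Ga}, and~\cite{BS}
reach a direct limit in three steps:
\begin{itemize}
\item
Approximate the algebra locally by homomorphic images of building blocks.
\item
Show that quotients of building blocks can be approximated by
building blocks.
This is a hypothesis, to be verified for each class;
see, for example, Lemmas 2.6 and~2.7 of~\cite{OP}.
\item
Convert local approximation into a direct limit decomposition,
by Proposition~1.7 of~\cite{OP}, Lemma~15.2.2 of~\cite{Lr},
or Theorem~3.9 of~\cite{Th1}.
\end{itemize}
The shortest treatment we know is that of Barlak and Szab\'o~\cite{BS},
which makes the first step very brief but retains the other two.
Here all three are replaced by
Lemma~\ref{L:Step} and Proposition~\ref{P:Lim}.
Ideals of the building blocks never appear,
because the original direct system already controls the norms.
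The only result about semiprojectivity
which we quote in the proof of the theorem
is that it is preserved by finite direct sums.
The theorem also comes out stronger:
two of the three requirements in the definition of flexibility
can be dropped, and the building blocks of the crossed product
are identified.

Several ingredients are known.
The approximate retraction is due to Gardella~\cite{Ga}
and to Barlak and Szab\'o~\cite{BS},
and the matrix units in its formula go back to
Theorem~2.2 of~\cite{Ph}.
The convergence argument is a one-sided approximate intertwining in
the sense of Elliott~\cite{El};
compare Thiel's criterion in Section~3 of~\cite{Th1}.
Thiel also proved~\cite{Th2} that being a limit of semiprojective algebras
passes to shape dominated algebras, in particular to true retracts,
and Santiago~\cite{Sn} has a version of the theorem of Osaka and
Phillips, up to stable isomorphism, for nonunital algebras.
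Our contribution is the direct passage from an approximate
retraction to new connecting maps on the old building blocks,
which we have not found in the literature.

Section~\ref{Sec:DL} contains this construction,
and Section~\ref{Sec:CP} completes the proof of the theorem.
Section~\ref{Sec:Other} is a supplement,
in which the same retraction is used to obtain the other permanence
results listed in the abstract of~\cite{OP}.
We claim no novelty for the arguments there.

All direct systems are indexed by $\N = \{ 1, 2, \ldots \}$
and have unital maps, which need not be injective.

\section{Direct limits and approximate retractions}\label{Sec:DL}

In this section we show that an approximate retract of a
direct limit of semiprojective algebras is a direct limit of some of the
same algebras.

For C*-algebras $C_1, C_2, \ldots,$ the element of
$\prod_m C_m / \bigoplus_m C_m$ represented by a bounded sequence $(c_m)$
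has norm $\limsup_m \| c_m \|.$
When $C_m = B$ for all~$m,$ we call this algebra $B_{\infty},$
and we embed $B$ in it by constant sequences.

\begin{dfn}\label{D:Ret}
Let $D$ be a unital C*-algebra and let $B \subset D$ be a
C*-subalgebra containing~$1_D.$
An {\emph{approximate retraction}} of $D$ onto $B$ is a
homomorphism $\ps \colon D \to B_{\infty}$ such that $\ps (b) = b$
for all $b \in B.$
\end{dfn}

In the language of~\cite{BS},
the inclusion of $B$ in $D$ is then sequentially split.

\begin{ntn}\label{N:Iota}
If $D = \dirlim D_k,$ we use the single letter $\io$ for all the
canonical maps $D_k \to D.$
\end{ntn}

Recall that a separable C*-algebra $P$ is {\emph{semiprojective}}
if, for every increasing sequence of ideals $J_r$ in a C*-algebra~$C,$
every homomorphism $P \to C / {\overline{\bigcup_r J_r}}$
lifts to some $C / J_r.$
We need two standard consequences (compare Section~3 of~\cite{Bl}).

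\begin{lem}\label{L:Lift}
Let $P$ be a separable unital semiprojective C*-algebra.
\begin{enumerate}
\item\label{L:Lift:1}
Let $C_1, C_2, \ldots$ be unital C*-algebras.
Every homomorphism $\ph \colon P \to \prod_m C_m / \bigoplus_m C_m$
is represented by a sequence of homomorphisms $\ph_m \colon P \to C_m.$
If $\ph$ is unital, so is $\ph_m$ for all large~$m.$
\item\label{L:Lift:2}
For every unital homomorphism $\ph \colon P \to D = \dirlim D_l,$
there are homomorphisms $\te_l \colon P \to D_l,$
unital for all large~$l,$ such that for all $x \in P$ we have
\[
\lim_{l \to \infty} \io (\te_l (x)) = \ph (x)
\qquad {\mbox{and}} \qquad
\limsup_{l \to \infty} \| \te_l (x) \| = \| \ph (x) \|.
\]
\end{enumerate}
\end{lem}

\begin{proof}
For~(\ref{L:Lift:1}), use the ideals $J_r = C_1 \oplus \cdots \oplus C_r$
to lift $\ph$ to some $\prod_{m > r} C_m,$
and take $\ph_m = 0$ for $m \leq r.$
If $\ph$ is unital, the projections $1 - \ph_m (1)$ tend to zero,
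so are eventually zero.

For~(\ref{L:Lift:2}), realize $D$ in the usual way as a
subalgebra of $\prod_l D_l / \bigoplus_l D_l,$
by sending an element of $D_k$ to the sequence of its images
in the later algebras.
If $(d_l)$ represents $d \in D,$ then $\io (d_l) \to d$;
this is clear for $d \in \bigcup_k \io (D_k),$
and follows in general by density.
Now apply~(\ref{L:Lift:1}).
\end{proof}

The next lemma provides one connecting map.
It sends the given elements close to~$B,$
hardly moves those which were already close to~$B,$
and leaves them with nearly the norms they have in~$D.$

\begin{lem}\label{L:Step}
Let $D = \dirlim D_k,$ with each $D_k$ separable, unital,
and semiprojective,
and let $\ps$ be an approximate retraction of $D$ onto~$B.$
For $x$ in any $D_k,$ set $\dt (x) = \dist (\io (x), B).$
Then for every $k,$ every finite set $F \subset D_k,$
and every $\ep > 0,$
there are $l > k$ and a unital homomorphism $\te \colon D_k \to D_l$
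such that for all $x \in F$:
\begin{enumerate}
\item\label{S1}
$\dt (\te (x)) < \ep.$
\item\label{S2}
$\| \io (\te (x)) - \io (x) \| < 2 \dt (x) + \ep.$
\item\label{S3}
$\| \te (x) \| < \| \io (\te (x)) \| + \ep.$
\end{enumerate}
\end{lem}

\begin{proof}
For $d \in D$ and $b \in B,$ we have
$\ps (d) - d = \ps (d - b) - (d - b)$ in $D_{\infty}.$
So $\| \ps (d) - d \| \leq 2 \, \dist (d, B).$
Lift $\ps \circ \io \colon D_k \to B_{\infty}$
by Lemma~\ref{L:Lift}(\ref{L:Lift:1}).
A sufficiently late term of the lift is a unital homomorphism
$\ph \colon D_k \to B$ with
\[
\| \ph (x) - \io (x) \| < 2 \dt (x) + \ep
\qquad {\mbox{for all $x \in F.$}}
\]
Regard $\ph$ as a map to~$D,$
and let $(\te_l)$ be as in Lemma~\ref{L:Lift}(\ref{L:Lift:2}).
Since $\io (\te_l (x)) \to \ph (x) \in B,$
the map $\te = \te_l$ satisfies (\ref{S1}) and~(\ref{S2})
for all large~$l.$
Since $\limsup_l \| \te_l (x) \| = \| \ph (x) \|
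 = \lim_l \| \io (\te_l (x)) \|,$
it also satisfies~(\ref{S3}) for all large~$l.$
\end{proof}

\begin{prp}\label{P:Lim}
Let $D = \dirlim D_k,$ with each $D_k$ separable, unital,
and semiprojective,
and suppose that there is an approximate retraction of $D$ onto~$B.$
Then there are $k (1) < k (2) < \cdots$ and unital homomorphisms
$\te_j \colon D_{k (j)} \to D_{k (j + 1)}$
such that $B \cong \dirlim (D_{k (j)}, \te_j).$
\end{prp}

\begin{proof}
Fix a dense sequence in each $D_k,$
and a dense sequence $(b_i)$ in~$B.$
Choose $b_{i, k} \in D_k$ with $\lim_k \io (b_{i, k}) = b_i.$
Set $k (1) = 1,$ and abbreviate $D_{k (j)}$ to~$P_j.$
Given $P_1, \ldots, P_j$ and $\te_1, \ldots, \te_{j - 1},$
let $F_j \subset P_j$ be the finite set consisting of:
\begin{itemize}
\item
The elements of $\te_{j - 1} (F_{j - 1}),$ if $j > 1.$
\item
The images in $P_j,$ under the new connecting maps,
of the first $j$ terms of the dense sequences in $P_1, \ldots, P_j.$
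\item
The elements $b_{i, k (j)}$ for $i \leq j.$
\end{itemize}
Obtain $k (j + 1)$ and $\te_j$ by applying Lemma~\ref{L:Step} to $F_j$
and $2^{-j}.$
Let $L = \dirlim (P_j, \te_j).$
For $x \in P_j$ and $m \geq j,$
write $x_m$ for the image of $x$ in $P_m$ in this new system.

Suppose $x \in F_j.$
Then $x_m \in F_m$ for all $m \geq j,$
so (\ref{S1}) gives $\dt (x_{m + 1}) < 2^{-m},$
and (\ref{S2}) gives
\[
\sum_{m \geq j} \| \io (x_{m + 1}) - \io (x_m) \|
 \leq \sum_{m \geq j} \big( 2 \dt (x_m) + 2^{-m} \big)
 \leq 2 \dt (x) + 6 \cdot 2^{-j}.
\]
Therefore the limit $\omega (x) = \lim_m \io (x_m)$ exists,
lies in~$B,$ and satisfies
\begin{equation}\label{Eq:Move}
\| \omega (x) - \io (x) \| \leq 2 \dt (x) + 6 \cdot 2^{-j}.
\end{equation}
By~(\ref{S3}), we have $\| \omega (x) \| = \lim_m \| x_m \|,$
which is the norm of the image of $x$ in~$L.$

Each term of the dense sequence in $P_j$ is eventually carried
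into some~$F_m,$ and all the maps are contractive.
So for every $x \in P_j$ the limit $\omega (x)$ exists,
lies in~$B,$ and has the same norm as the image of $x$ in~$L.$
Thus $\omega$ defines an isometric unital homomorphism $L \to B.$
For $j \geq i,$ taking $x = b_{i, k (j)}$ in~(\ref{Eq:Move}) gives
\[
\| \omega (b_{i, k (j)}) - b_i \|
 \leq 3 \| \io (b_{i, k (j)}) - b_i \| + 6 \cdot 2^{-j},
\]
which tends to zero as $j \to \infty.$
The range, being closed, contains every~$b_i,$ and so equals~$B.$
\end{proof}

\section{Direct limit decompositions of crossed products}\label{Sec:CP}

We now write down the approximate retraction for a Rokhlin action
and deduce the main theorem.
The definition is that of~\cite{Iz}, in the form used in~\cite{OP}.

\begin{dfn}\label{D:Rok}
An action $\af$ of a finite group $G$ on a unital C*-algebra $A$
has the {\emph{Rokhlin property}} if,
given a finite set $F \subset A$ and $\ep > 0,$
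one can write $1 = \sum_{g \in G} e_g$
with mutually orthogonal projections $e_g \in A$ satisfying
$\| \af_g (e_h) - e_{g h} \| < \ep$ and $\| e_g a - a e_g \| < \ep$
for all $g, h \in G$ and $a \in F.$
\end{dfn}

The following lemma is the finite group case of a result in
Section~4 of~\cite{BS}; see also~\cite{Ga}.
We give a direct proof.

\begin{lem}\label{L:Split}
Let $\af$ be an action with the Rokhlin property
of a group $G$ of order $n < \infty$
on a separable unital C*-algebra~$A.$
Then $B = C^* (G, A, \af)$ embeds unitally in $M_n (A),$
and there is an approximate retraction of $M_n (A)$ onto its image.
\end{lem}

\begin{proof}
Let $u_g \in B$ be the unitary implementing $\af_g,$
and let $(f_{g, h})_{g, h \in G}$ be matrix units for~$M_n.$
The regular representation $\ld \colon B \to M_n \otimes A$
is the unital homomorphism given, for $a \in A$ and $t \in G,$ by
\[
\ld (a) = \sum_{g \in G} f_{g, g} \otimes \af_g^{-1} (a)
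\qquad {\mbox{and}} \qquad
\ld (u_t) = \sum_{g \in G} f_{t g, g} \otimes 1.
\]
Apply Definition~\ref{D:Rok} with $\ep = 1 / m,$
and with an increasing sequence of finite sets whose union is dense,
to get projections $e_g^{(m)} \in A.$
They represent mutually orthogonal projections $e_g \in B_{\infty}$
which sum to~$1,$ commute with~$A,$
and satisfy $u_g e_h u_g^* = e_{g h}.$
Set $v_g = u_g e_1.$
Then $v_g v_g^* = e_g$ and $v_g^* v_g = e_1,$
while $v_g^* v_h = 0$ for $g \neq h.$
Since $e_1$ commutes with~$A,$ the formula
\begin{equation}\label{Eq:Psi}
\ps (f_{g, h} \otimes a) = v_g a v_h^*
\end{equation}
defines a homomorphism $\ps \colon M_n \otimes A \to B_{\infty}.$
We have
\[
\ps (\ld (a)) = \sum_{g \in G} u_g \af_g^{-1} (a) e_1 u_g^*
 = \sum_{g \in G} a e_g = a
\]
and
\[
\ps (\ld (u_t)) = \sum_{g \in G} u_{t g} e_1 u_g^*
 = \sum_{g \in G} u_t e_g = u_t.
\]
So $\ps (\ld (b)) = b$ for all $b \in B.$
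In particular, $\ld$ is injective.
\end{proof}

\begin{thm}\label{T:Blocks}
Let $G$ be a group of order $n < \infty.$
Let $A = \dirlim A_k,$ where each $A_k$ is separable and unital
and each $M_n (A_k)$ is semiprojective.
If $\af \colon G \to \Aut (A)$ has the Rokhlin property, then
\[
C^* (G, A, \af) \cong \dirlim_j M_n (A_{k (j)})
\]
for some $k (1) < k (2) < \cdots$ and some unital connecting maps.
\end{thm}

\begin{proof}
By Lemma~\ref{L:Split},
Proposition~\ref{P:Lim} applies to $D = M_n (A) = \dirlim M_n (A_k).$
\end{proof}

It remains to put this in the terminology of~\cite{OP}.
Let $\cC$ be a class of separable unital C*-algebras.
Its {\emph{finite saturation}} is the smallest class containing $\cC$
and closed under isomorphism, finite direct sums, matrix algebras,
and corners by nonzero projections.
A {\emph{unital approximate $\cC$-algebra}} is an algebra isomorphic to
a direct limit, with unital maps, of members of the finite saturation.
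The class $\cC$ is {\emph{flexible}} if:
\begin{itemize}
\item[(a)]
All nonzero corners $p M_r (C) p,$ for $C \in \cC$ and $r \in \N,$
are semiprojective.
\item[(b)]
All these corners are finitely generated.
\item[(c)]
Each ideal in each $C \in \cC$ is the closure of an increasing
union of ideals $I_r$ with $C / I_r$ in the finite saturation of~$\cC.$
\end{itemize}

\begin{thm}\label{T:Main}
Let $\cC$ be a flexible class of separable unital C*-algebras,
or, more generally, any class of separable unital C*-algebras
satisfying~(a).
If a finite group $G$ acts with the Rokhlin property
on a unital approximate $\cC$-algebra~$A,$
then the crossed product is a unital approximate $\cC$-algebra.
\end{thm}

\begin{proof}
The algebras isomorphic to finite direct sums of corners as in~(a)
form a class which contains $\cC$
and is closed under the four operations above.
So this class contains the finite saturation of~$\cC.$
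A finite direct sum of unital semiprojective C*-algebras is semiprojective
(Theorem~14.2.1 of~\cite{Lr}),
so every member of the finite saturation is semiprojective.
Write $A = \dirlim A_k$ with $A_k$ in the finite saturation.
With $n = \card (G),$ the algebras $M_n (A_k)$ also belong to it,
and Theorem~\ref{T:Blocks} gives the result.
\end{proof}

\begin{cor}\label{C:Classes}
The unital AI~algebras, the unital AT~algebras, the unital AD~algebras,
and the unital direct limits of one dimensional noncommutative
CW~complexes, as defined in Section~2 of~\cite{OP},
are each closed under crossed products by finite group actions with the
Rokhlin property.
\end{cor}

\begin{proof}
In each case $\cC$ consists of one dimensional noncommutative
CW~complexes.
A matrix algebra over such a complex is again one.
So is a nonzero corner,
since a projection in $C ([0, 1], F),$ with $F$ finite dimensional,
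is unitarily equivalent to a constant projection.
These complexes are semiprojective (Theorem~6.2.2 of~\cite{ELP}),
so (a) holds.
\end{proof}

\begin{rmk}\label{R:Fixed}
The map $a \mapsto \sum_{g} \af_g (a) e_g$ is a homomorphism
from $A$ to $A_{\infty}$ which fixes $A^G$ pointwise.
Its values are $G$-invariant, so, by averaging representing sequences,
they lie in $(A^G)_{\infty}.$
Hence, if $A = \dirlim A_k$ with $A_k$ separable, unital,
and semiprojective,
Proposition~\ref{P:Lim} also gives $A^G \cong \dirlim_j A_{k (j)}$
for suitable indices and connecting maps.
\end{rmk}

\section{Other properties which pass to the crossed
  product}\label{Sec:Other}

The remaining results in the abstract of~\cite{OP}
do not depend on Theorem~\ref{T:Main}.
We derive them here from Lemma~\ref{L:Split},
following the method of~\cite{BS} and~\cite{Ga} and,
for the Universal Coefficient Theorem (UCT), that of~\cite{OP}.

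Keep the hypotheses and notation of Lemma~\ref{L:Split} and its proof,
and identify $B = C^* (G, A, \af)$ with its image in $D = M_n (A).$
For $d \in D,$ let $(d^{(m)})$ be a sequence in $B$ representing $\ps (d),$
chosen selfadjoint if $d$ is.
Then $\limsup_m \| d^{(m)} - b \| \leq \| d - b \|$ for all $b \in B.$
We also use the standard fact that if $p$ is a projection,
$c \geq 0,$ and $\| w^* c w - p \| < 1,$
then $p$ is Murray-von Neumann equivalent to a projection
in the hereditary subalgebra generated by~$c.$

\begin{prp}\label{P:Elem}
Each of the following properties passes from $A$ to~$B$:
\begin{enumerate}
\item\label{E1}
Stable rank one; real rank zero.
\item\label{E2}
Simplicity.
\item\label{E3}
The order on projections is determined by traces:
if $p$ and $q$ are projections in a matrix algebra over the algebra,
and $\tau (p) < \tau (q)$ for all tracial states~$\tau,$
then $p \precsim q.$
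\item\label{E4}
Having a unique tracial state.
\end{enumerate}
\end{prp}

\begin{proof}
Each property passes to~$D$;
for~(\ref{E1}), see Theorem~3.3 of~\cite{Rf}
and Theorem~2.10 of~\cite{BP}.

For~(\ref{E1}), if $d \in D$ is invertible and $\| d - b \| < \ep$
with $b \in B,$
then for large $m$ the element $d^{(m)}$ is invertible
and $\| d^{(m)} - b \| < \ep.$
This applies in particular to selfadjoint $b$ and~$d.$

For~(\ref{E2}), given nonzero $b \in B,$
write $1$ as a finite sum $\sum_i x_i b y_i$ with $x_i, y_i \in D.$
Then $\sum_i x_i^{(m)} b y_i^{(m)} \to 1.$

For~(\ref{E3}), let $p, q \in M_r (B)$ be as stated.
Tracial states on $D$ restrict to tracial states on~$B,$
so $p = v^* q v$ for some $v \in M_r (D).$
Applying $\ps$ entrywise gives $w \in M_r (B)$
with $\| w^* q w - p \| < 1,$ whence $p \precsim q$ in $M_r (B).$

For~(\ref{E4}), a tracial state $\tau$ on $B$ extends to the tracial state
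$d \mapsto \lim_{m \to {\mathcal{U}}} \tau (d^{(m)})$ on~$D,$
for any free ultrafilter~${\mathcal{U}}.$
So restriction maps the tracial states of $D$ onto those of~$B.$
\end{proof}

\begin{prp}\label{P:UCT}
If $A$ is nuclear and all quotients of $A$ satisfy the UCT,
then all quotients of $B$ satisfy the UCT.
\end{prp}

\begin{proof}
For large~$m,$ polar decomposition of $e_g^{(m)} u_g e_1^{(m)}$
gives a partial isometry in $B$ from $e_1^{(m)}$ to $e_g^{(m)},$
and these partial isometries represent~$v_g.$
Using them in~(\ref{Eq:Psi}) gives homomorphisms
$\rho_m \colon M_n \big( e_1^{(m)} A e_1^{(m)} \big) \to B.$
Since $\ps (b) = b,$ the distance from any $b \in B$ to the range of
$\rho_m$ tends to zero.
So each quotient of $B$ is locally approximated by quotients of
algebras $M_n (e A e),$ with $e \in A$ a projection.

A quotient of $M_n (e A e)$ is a matrix algebra over a corner of
some $A / I,$ so is stably isomorphic to an ideal of $A / I$
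by~\cite{Br}.
That ideal satisfies the UCT,
since in an extension of separable nuclear C*-algebras
the UCT for two of the terms implies it for the third~\cite{RS}.
Finally, $B$ is nuclear, and by Theorem~1.1 of~\cite{Dd}
a separable nuclear C*-algebra satisfies the UCT if it is
locally approximated by subalgebras which do.
\end{proof}

A simple unital C*-algebra $C$ has {\emph{tracial rank zero}} if,
for every finite set $F \subset C,$ every $\ep > 0,$
and every nonzero $c \in C_{+},$
there is a finite dimensional subalgebra $E$ with unit $p \neq 0$
such that $\| p x - x p \| < \ep$ and $\dist (p x p, E) < \ep$
for $x \in F,$
and $1 - p$ is equivalent to a projection in ${\overline{c C c}}.$
As in the proof of Theorem~3.10 of~\cite{OP},
we use the following consequence of Lin's work
(Corollary~6.2.5 of~\cite{Lnbk}, and~\cite{Ln}).
A simple separable unital C*-algebra is an AH~algebra
with slow dimension growth and real rank zero exactly when it is nuclear,
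satisfies the UCT, and has tracial rank zero.

\begin{prp}\label{P:AH}
If $A$ is a simple AH~algebra with slow dimension growth
and real rank zero, then so is~$B.$
\end{prp}

\begin{proof}
By Propositions \ref{P:Elem} and~\ref{P:UCT},
it is enough to show that $B$ has tracial rank zero.
The algebra $D$ is of the same kind as~$A,$ so has tracial rank zero.
Given $F \subset B,$ $\ep,$ and $c \in B,$
choose $E$ and $p$ in $D$ as above,
and write $1 - p = r^* c r$ with $r \in D.$
Finite dimensional algebras are semiprojective,
so $\ps |_E$ is represented by homomorphisms $\ph_m \colon E \to B.$
Since $\ps$ fixes $F$ and~$c,$ for large $m$
the subalgebra $\ph_m (E)$ and its unit $p_m$ satisfy the two
estimates on~$F,$ and
$\| (r^{(m)})^* c r^{(m)} - (1 - p_m) \| < 1.$
Thus $1 - p_m$ is equivalent to a projection in ${\overline{c B c}}.$
Since $D$ is simple, $\ps (p) \neq 0,$
so $p_m \neq 0$ for infinitely many~$m.$
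\end{proof}

\end{document}
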